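\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\begin{document}

\title{Sharp jet determination for Lie symmetries of second order PDE systems and for CR manifolds of any codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract. We find the exact order of the jet that determines a Lie symmetry of a nondegenerate second order PDE system with first order relations, for every number $n$ of independent and $m$ of dependent variables. We do the same for automorphisms of Levi nondegenerate CR manifolds of CR dimension $n$ and codimension $m$. In both cases the order is at most $2\sqrt m$; the known general bound for CR manifolds is $m+1$. We also find the maximal length of the graded Lie algebra of a nondegenerate quadric of each type $(n,m)$, and the maximal dimension of the symmetry algebra up to a factor polynomial in $n$.

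\section{Introduction}

The purpose of this paper is to replace the finiteness theorems of A.~Sukhov \cite{Su} by optimal estimates. Those theorems concern holomorphic involutive (that is, completely integrable) systems
\[
(\cS):\quad u^1_{x_ix_j}=F_{ij}(x,u,u^1_x),\qquad u^k_x=G^k(x,u,u^1_x),\quad k=2,\dots,m,
\]
where $x\in\C^n$ and $u\in\C^m$. We work near a point $P=(x^0,u^0,p^0)$ of the space of variables $(x,u,u^1_x)$. The system is \emph{nondegenerate} at $P$ if the matrices $A^1=Id$ and $A^k=(\p G^k/\p u^1_x)(P)$ are linearly independent; this forces $m\le n^2$. It is \emph{flat} if $F_{ij}=0$ and $G^k=A^ku^1_x$. A \emph{symmetry} is a germ at $(x^0,u^0)$ of a biholomorphism taking the graphs of solutions with initial data near $P$ to graphs of solutions. The algebra of infinitesimal symmetries is denoted by $Lie(\cS)$.

Sukhov proved that $Lie(\cS)$ is finite dimensional for a nondegenerate flat system, and that its dimension does not increase under small involutive deformations. His argument gives only a rough bound for the order of the jet that determines a symmetry. For $n=m=2$ he showed by computation that $2$-jets suffice. Set
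\[
R(n,m)=\max\Big\{2,\ \min\big(\ce{2\sqrt m}-1,\ 2n-\ce{2\sqrt{m-1}}\big)\Big\}.
\]

\begin{theorem}\label{thA}
Let $(\cS)$ be involutive and nondegenerate at $P$, and let $R=R(n,m)$. An infinitesimal symmetry with zero $R$-jet at $(x^0,u^0)$ is zero, and a symmetry with the $R$-jet of the identity is the identity. If $(\cS)$ is flat, its infinitesimal symmetries are polynomial of degree at most $R$.

For all $1\le m\le n^2$ there is a nondegenerate flat system with a nonzero infinitesimal symmetry that is homogeneous of degree $R$. Thus $R$ cannot be lowered.
\end{theorem}

Such systems describe the Segre families of real analytic generic submanifolds $\cM\subset\C^{n+m}$ of codimension $m$. We call $\cM$ \emph{Levi nondegenerate} at a point if the $m$ components of its Levi form are linearly independent and have no common kernel. In \cite{Su} some linear combination of the components is also required to be nondegenerate; we call this \emph{strong} nondegeneracy. The real structure changes the answer. Set
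\[
R_{CR}(n,m)=\max\Big\{2,\ \min\big(\fl{\sqrt m}+\fl{\sqrt{m-1}},\ 2n-2\ce{\sqrt{m-1}}\big)\Big\}.
\]
The \emph{length} of a quadric is the largest weight in its graded algebra of infinitesimal automorphisms.

\begin{theorem}\label{thB}
Let $\cM$ be Levi nondegenerate at $0$, and let $R=R_{CR}(n,m)$. Germs of biholomorphisms of $(\cM,0)$ and infinitesimal automorphisms of $\cM$ are determined by their $R$-jets at $0$. A nondegenerate quadric of type $(n,m)$ has length at most $2R-2$.

For all $1\le m\le n^2$ there is a strongly nondegenerate quadric of length $2R-2$ whose automorphisms are not determined by their $(R-1)$-jets.
\end{theorem}

The same method makes the dimension estimate of \cite{Su} explicit. Here we obtain the maximum only up to a polynomial factor.

\begin{theorem}\label{thC}
Let $1\le m\le n^2$, $s=\ce{\sqrt{m-1}}$ and $\Gamma=\binom{\min(n,2s)}{s}^2$. Let $D$ be the maximum of $\dim_\C Lie(\cS)$ over the systems of Theorem \ref{thA}, or the maximal real dimension of the algebra of infinitesimal automorphisms over the manifolds of Theorem \ref{thB}. Then, with an absolute constant $C$,
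\[
\Gamma/(4n^2)\le D\le Cn^9\,\Gamma .
\]
\end{theorem}

Let us compare Theorem \ref{thB} with earlier work. Two-jets suffice for $m=1$ (Cartan, Tanaka, Chern--Moser \cite{CM}), for $m=2$ (Blanc-Centi--Meylan \cite{BM}), for $m=3$ (Beloshapka \cite{Be2}), and under additional conditions on the Levi form (see Tumanov \cite{Tu}). In general, Baouendi--Ebenfelt--Rothschild \cite[Theorem 12.3.11]{BER} give the order $m+1$, and Beloshapka \cite{Be2} bounds the length by $2m$. Meylan \cite{Me} found the first quadric for which $2$-jets do not suffice. Gregorovi\v c and Meylan \cite{GM} constructed quadrics of type $(2s,s^2+1)$ that require $2s$-jets, which left a gap between $2\sqrt m$ and $m+1$. Theorem \ref{thB} shows that these examples are optimal.

Recently Aminev and Beloshapka \cite{AB} proved that quadrics of length greater than $2$ exist exactly when $n\ge4$ and $4\le m\le(n-2)^2+1$. This is the condition $R_{CR}\ge3$, so Theorem \ref{thB} extends their result to all lengths. It also answers Question 9 of \cite{Be3}: the maximal length for the type $(4,4)$ is $4$.

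In Section 2 we reduce both problems to one graded Lie algebra. In Section 3 we pull its defining equations back to the space of $n\times n$ matrices, where they imply an equation that does not depend on the system. Sections 4 and 5 show that a symmetry of high order forces $m$ to be neither too small nor too large. The examples are in Section 6 and the dimension is estimated in Section 7.

\section{Segre families and their model algebras}

The reduction recalled in this section is standard; compare \cite{Ta,CM,Be1,Su}.

{\bf 2.1. Normalized families.} A bilinear map $B:\C^n\times\C^n\to\C^m$ is \emph{nondegenerate} if its values span $\C^m$ and its left and right kernels are zero. It is \emph{hermitian} if $\overline{B(x,\zeta)}=B(\bar\zeta,\bar x)$. We consider families of graphs
\begin{equation}\label{fam}
u=\Phi(x,\zeta,\omega)=\omega+B(x,\zeta)+(\text{terms of degree}\ge3)
\end{equation}
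with parameters $(\zeta,\omega)\in\C^n\times\C^m$ and nondegenerate $B$.

The solutions of $(\cS)$ form such a family. Indeed, move $(x^0,u^0)$ to the origin. By the Frobenius theorem the solutions are $u=\Phi(x,\zeta,\omega)$, where $\omega=u(0)$ and $\zeta=u^1_x(0)-p^0$. After the change of variables $u=\Phi(x,0,u')$ we have $\Phi(x,0,\omega)=\Phi(0,\zeta,\omega)=\omega$. This gives (\ref{fam}) with $B^k(x,\zeta)=x^TA^k\zeta$. Conversely, if $B$ and its component $B^1$ are nondegenerate, then $u=\omega+B(x,\zeta)$ is the general solution of a nondegenerate flat system.

The Segre family of $\cM$ also has the form (\ref{fam}). Take normal coordinates $(z,w)$ \cite[Chapter 4]{BER} in which the model quadric is $w+\bar w=B(z,\bar z)$, and put $(x,u,\zeta,\omega)=(z,w,\bar z,-\bar w)$. Here $B$ is hermitian.

In both cases an infinitesimal symmetry $X=\theta\p_x+\eta\p_u$ induces a holomorphic field $\wt X=\wt\theta\p_\zeta+\wt\eta\p_\omega$ on the parameter space, and $X+\wt X$ is tangent to $\{u=\Phi\}$. Likewise, a symmetry $f=(f',f'')$ tangent to the identity at $0$ induces a holomorphic map $\wt f=(\wt f',\wt f'')$ of the parameters with $\wt f(0)=0$ and
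\begin{equation}\label{map}
f''(x,\Phi)=\Phi\big(f'(x,\Phi),\wt f',\wt f''\big).
\end{equation}

{\bf 2.2. The model algebra.} Let $\g=\g(B)$ be the Lie algebra of polynomial fields $Z=X+\wt X$ satisfying the Lie equations
\begin{equation}\label{lie}
\eta(x,u)-\wt\eta(\zeta,\omega)=B(\theta(x,u),\zeta)+B(x,\wt\theta(\zeta,\omega))
\end{equation}
on $\Sigma=\{u=\omega+B(x,\zeta)\}$. Give $x$ the bidegree $(1,0)$, $\zeta$ the bidegree $(0,1)$, and $u,\omega$ the bidegree $(1,1)$. Then $\g=\bigoplus\g_{i,j}$. The \emph{weight} is $i+j$, and $\g_\nu=\bigoplus_{i+j=\nu}\g_{i,j}$. The weight grading is defined by the element $E=x\p_x+2u\p_u+\zeta\p_\zeta+2\omega\p_\omega$ of $\g$. The spaces $\g_{-2}$ and $\g_{-1}$ are spanned respectively by the fields
\[
T_e=e\p_u+e\p_\omega\qquad\text{and}\qquad P_\xi=\xi\p_x-B(\xi,\zeta)\p_\omega,\quad Q_\beta=B(x,\beta)\p_u+\beta\p_\zeta,
\]
and $[P_\xi,Q_\beta]=T_{B(\xi,\beta)}$. Interchanging $(x,u)$ with $(\zeta,-\omega)$ replaces $B$ by its transpose and $\g_{i,j}$ by $\g_{j,i}$. We call this \emph{transposition}.

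\begin{lemma}\label{basic}
(a) An element $Z\in\g$ is determined by $X$, and also by $\wt X$.

(b) If $0\ne Z\in\g_{i,j}$, then $|i-j|\le1$ and the coefficients of $X$ are homogeneous of ordinary degree $i+1$.

(c) The centralizer of $\g_{-1}$ is $\g_{-2}$. Hence $\dim\g_{\nu+1}\le2n\dim\g_\nu$ for $\nu\ge-1$.
\end{lemma}

\begin{proof}
(a) If $X=0$, then (\ref{lie}) at $x=0$ gives $\wt\eta=0$, and then $\wt\theta=0$ by nondegeneracy. Transposition gives the other statement.

(b) A monomial in $(x,u)$ of bidegree $(k,l)$ has ordinary degree $k$, and $l\le k$. The bidegrees of $\theta$ and $\eta$ are $(i+1,j)$ and $(i+1,j+1)$. Since $X\ne0$, we get $j\le i+1$. By transposition, $i\le j+1$.

(c) If $Z$ commutes with $\g_{-1}$, it commutes with $\g_{-2}$. Then $X$ and $\wt X$ have constant coefficients, and (\ref{lie}) gives $Z=T_e$.
\end{proof}

If $B$ is hermitian, the involution $(x,u,\zeta,\omega)\mapsto(\bar\zeta,-\bar\omega,\bar x,-\bar u)$ preserves $\Sigma$. It induces an antilinear involution $\sigma$ of the algebra $\g$ with $\sigma\g_{i,j}=\g_{j,i}$ and $\sigma T_e=-T_{\bar e}$. The map $Z\mapsto X$ identifies the fixed points of $\sigma$ with the infinitesimal automorphisms of the quadric $w+\bar w=B(z,\bar z)$.

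{\bf 2.3. Reduction to the model.}

\begin{proposition}\label{red}
Suppose that $\g_{2R-1}=0$, where $R\ge2$. Then $\deg X\le R$ for all $Z\in\g$. An infinitesimal symmetry of (\ref{fam}) with zero $R$-jet is zero, and a symmetry with the $R$-jet of the identity is the identity. The algebras in Theorem \ref{thC} have dimension at most $\dim_\C\g$, with equality for flat systems and quadrics.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}, $\g_\nu=0$ for $\nu\ge2R-1$. Hence $\g_{i,j}=0$ for $i\ge R$, which is the first claim.

Let $X\ne0$ be an infinitesimal symmetry. The component of $X+\wt X$ of lowest weight satisfies (\ref{lie}). By Lemma \ref{basic}(a) its $(x,u)$-part is nonzero, so $X$ contains a monomial of degree at most $R$. Taking lowest components also gives the dimension bound; in the CR case these components are fixed by $\sigma$.

Let $f$ have the $R$-jet of the identity. Modulo terms of weight at least $3$, equation (\ref{map}) reads $\omega+B(x,\zeta)\equiv\wt f''+B(x,\wt f')$. So $\wt f''-\omega$ and $\wt f'-\zeta$ have weights at least $3$ and $2$ respectively. Thus $(f,\wt f)-id$, regarded as a vector field, has only components of positive weight. Suppose it is nonzero, with lowest weight $\nu$. The terms of weight $\nu+2$ in (\ref{map}) show that its lowest component lies in $\g_\nu$. As before, $f-id$ then contains a monomial of degree at most $R$, a contradiction.
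\end{proof}

So we have to decide for which $r\ge3$ the space $\g_{2r-3}=\g_{r-2,r-1}\oplus\g_{r-1,r-2}$ can be nonzero. By transposition it is enough to study the first summand.

\section{The Lie equations in matrix variables}

Let $r\ge1$ and $Z\in\g_{r-2,r-1}$. The bidegrees show that $\eta=0$, that $\theta=a(u)$ is homogeneous of degree $r-1$, and that $\wt\theta=b(\zeta,\omega)$ has degree $2$ in $\zeta$ and $r-2$ in $\omega$. We call $(a,b)$ the \emph{coefficients} of $Z$. If $Z\ne0$, then $a\ne0$. Equation (\ref{lie}) at $x=0$ gives $\wt\eta=-B(a(\omega),\zeta)$. With $e=B(x,\zeta)$, its terms of degree one and two in $x$ give
\begin{align}
B(\p_ea(\omega),\zeta)&=-B(x,b(\zeta,\omega)),\label{one}\\
B(\p_e^2a(\omega),\zeta)&=0.\label{two}
\end{align}

Let $t=(t_{ij})$ be an $n\times n$ matrix of variables, and put $\p_{x\otimes\zeta}=\sum x_i\zeta_j\,\p/\p t_{ij}$. Denote by $\cU_r$ the space of polynomials $\varphi(t,y)=\sum_{j=1}^n\varphi_j(t)y_j$, homogeneous of degree $r-1$ in $t$, such that
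\begin{equation}\label{univ}
(\p^2_{x\otimes\zeta}\varphi)(t,\zeta)=0\quad\text{for all }t,x,\zeta .
\end{equation}
We write $\varphi^\sharp(t;x,\zeta)=(\p_{x\otimes\zeta}\varphi)(t,\zeta)$. The group $G=GL_n\times GL_n$ acts on $\cU_r$ by the substitutions $(t,y)\mapsto(gth^T,hy)$.

Let $\widehat B$ be the linear map from matrices onto $\C^m$ with $\widehat B(x\zeta^T)=B(x,\zeta)$. For a linear form $\ell$ on $\C^m$ put
\[
\varphi_{Z,\ell}(t,y)=\ell B\big(a(\widehat Bt),y\big).
\]
This polynomial lies in $\cU_r$ by (\ref{two}), and it is nonzero for some $\ell$ if $Z\ne0$. By (\ref{one}),
\begin{equation}\label{sharp}
\varphi^\sharp_{Z,\ell}(t;x,\zeta)=-\ell B\big(x,b(\zeta,\widehat Bt)\big).
\end{equation}

We study $\cU_r$ through leading monomials, in the manner familiar from determinantal ideals \cite{St}. Order the entries of a matrix by setting $(i,j)\prec(i',j')$ if $i<i'$ and $j<j'$. The factors of a monomial, listed with multiplicity, form a partially ordered set, in which two copies of one variable are incomparable. A \emph{chain} is a totally ordered set of entries, possibly empty, or their product. The \emph{mass} of a monomial is the sum of the products $ij$ over its factors. A \emph{heaviest} monomial of a polynomial is one of maximal mass among those that occur in it.

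\begin{lemma}\label{heavy}
Let $\varphi\ne0$ be a polynomial in the entries of a matrix, and let $I$ be a set of rows. Suppose that $\p^k_{x\otimes\zeta}\varphi=0$ for all $\zeta$ and all $x$ supported in $I$. Then no heaviest monomial of $\varphi$ has $k$ pairwise incomparable factors in the rows from $I$.
\end{lemma}

\begin{proof}
Suppose that $\mu\mu'$ is a heaviest monomial, where $\mu=t_{i_1j_1}\cdots t_{i_kj_k}$ is the product of such factors. We may assume that $i_1\le\dots\le i_k$ and $j_1\ge\dots\ge j_k$. Polarization in $x$ and $\zeta$ gives
\[
\sum_{\pi\in S_k}\frac{\p^k\varphi}{\p t_{i_1j_{\pi(1)}}\cdots\p t_{i_kj_{\pi(k)}}}=0 .
\]
By the rearrangement inequality, each $\mu_\pi=\prod_lt_{i_lj_{\pi(l)}}$ either equals $\mu$ or has strictly larger mass. In the second case $\mu_\pi\mu'$ does not occur in $\varphi$. So the coefficient of $\mu'$ in the sum is a positive multiple of the coefficient of $\mu\mu'$ in $\varphi$, a contradiction.
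\end{proof}

\begin{proposition}\label{chains}
Let $0\ne\varphi\in\cU_r$. Adjoin $y$ to the matrix $t$ as the row number $0$ or as the row number $n+1$.

(a) We have $\p^3_{x\otimes\zeta}\varphi=0$, and every heaviest monomial of $\varphi$ is a product of two chains. In particular, $r\le2n$.

(b) If $r\ge2$, then $\varphi$ depends on some $t_{ij}$ with $i\ge\fl{r/2}$ and $j\ge\ce{r/2}$.

(c) Suppose that $\varphi$ does not involve $y_j$ for $j>q$, and $\varphi^\sharp$ does not involve $x_i$ for $i>p$, where $0\le p\le n$. Take $y$ as the row $n+1$. Then every heaviest monomial is the product of a chain in the first $p$ rows and a chain in the first $q$ columns that ends in the row $n+1$. In particular, $r\le p+q$.
\end{proposition}

\begin{proof}
(a) Equation (\ref{univ}) says that $\p_{x\otimes\zeta}\varphi^\sharp=0$. Differentiating (\ref{univ}) with respect to $\zeta$ in the direction $y$, we get
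\[
(\p^2_{x\otimes\zeta}\varphi)(t,y)=-2\,\p_{x\otimes y}\varphi^\sharp(t;x,\zeta).
\]
Hence $\p^3_{x\otimes\zeta}\varphi=0$. Extend $x$ to a vector $\hat x$ with the entry $c$ in the new row. Since $\varphi$ is linear in $y$,
\begin{equation}\label{ext}
\p^2_{\hat x\otimes\zeta}\varphi=2(c-\p_{x\otimes y})\varphi^\sharp,\qquad
\p^3_{\hat x\otimes\zeta}\varphi=\p^3_{x\otimes\zeta}\varphi+3c\,\p_{x\otimes\zeta}\varphi^\sharp=0 .
\end{equation}
By Lemma \ref{heavy}, a heaviest monomial has no three pairwise incomparable factors. By Dilworth's theorem \cite{Di}, a finite partially ordered set with this property is a union of two chains. A chain has at most one entry in each column, so $r\le2n$.

(b) Take $y$ as the row $0$. If the chain without the factor $y_j$ has at least $\ce{r/2}$ elements, its last element is as required. Otherwise the other chain has at least $\fl{r/2}+1$ elements. Its last element then lies in a row $i\ge\fl{r/2}$ and a column $j\ge\fl{r/2}+1$.

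(c) By (\ref{ext}), $\p^2_{\hat x\otimes\zeta}\varphi=0$ when $\hat x$ is supported in the rows $p+1,\dots,n+1$. By Lemma \ref{heavy}, the factors in these rows form a chain $C$. Its last element is some $y_j$ with $j\le q$. Let $C_1,C_2$ be the chains from (a), numbered so that the first element of $C$ lies in $C_2$. The elements of $C_2\setminus C$ lie in the first $p$ rows, so they precede this first element. Therefore $C_1\setminus C$ and $C_2\cup C$ are the required chains.
\end{proof}

\begin{corollary}\label{span}
The algebra $\g$ is finite dimensional, and $\g_{2r-3}=0$ for $r>2n$. If $0\ne Z\in\g_{r-2,r-1}$, and the values of $a$ and $b$ lie in subspaces of dimensions $q$ and $p$ respectively, then $r\le p+q$.
\end{corollary}

\begin{proof}
The first statement follows from part (a) and Lemma \ref{basic}(c). For the second, choose $\ell$ with $\varphi_{Z,\ell}\ne0$. By its definition and (\ref{sharp}), a suitable $G$-translate of $\varphi_{Z,\ell}$ satisfies the hypotheses of part (c).
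\end{proof}

\section{Symmetries of high order: a lower bound for $m$}

In this section we prove the following.

\begin{proposition}\label{low}
Let $r\ge3$ and $\g_{2r-3}\ne0$. Then $m-1\ge\fl{r^2/4}$. If $B$ is hermitian and $r=2s-1$, then $m\ge s^2$.
\end{proposition}

Components of weight greater than $2$ lie in the radical of $\g$; this is the starting point of the constructions in \cite{GM}. We need two consequences of the fact that they lie in the nilradical.

\begin{lemma}\label{nil}
Suppose that $\g_3\ne0$.

(a) The space $K=\{e\in\C^m:[T_e,\g_\nu]=0\text{ for all }\nu\ge3\}$ is nonzero.

(b) Let $r\ge3$, let $Z_1,\dots,Z_k\in\g_{r-2,r-1}$ have coefficients $(a_i,b_i)$, and let $A=\sum a_i'(\omega_i):\C^m\to\C^n$, where $\omega_i\in\C^m$. Then the map $\xi\mapsto AB(\xi,\beta)$ is nilpotent for every $\beta\in\C^n$.
\end{lemma}

\begin{proof}
Let $\n$ be the largest nilpotent ideal of $\g$. We use two standard facts \cite{Ja}: the kernel of the Killing form lies in the radical $\mathfrak r$, and $[\g,\mathfrak r]\subset\n$. For $\nu\ge3$ we have $\g_{-\nu}=0$, so $\g_\nu$ lies in this kernel. Hence $\g_\nu=[E,\g_\nu]\subset\n$.

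(a) The center of $\n$ is a nonzero ideal of $\g$, and it is graded because $E\in\g$. A nonzero homogeneous element of least weight in this ideal commutes with $\g_{-1}$. By Lemma \ref{basic}(c) it is some $T_e$, and $e\in K$.

(b) The element $Z'=\frac1{(r-2)!}\sum(\mathrm{ad}\,T_{\omega_i})^{r-2}Z_i$ lies in $\n$, and its $(x,u)$-part is $(Au)\p_x$. Then $Z''=[Q_\beta,Z']\in\n$ has the $(x,u)$-part $AB(x,\beta)\p_x-B(Au,\beta)\p_u$. Hence $[P_\xi,Z'']=P_{AB(\xi,\beta)}$, and $\mathrm{ad}\,Z''$ is nilpotent.
\end{proof}

Let $L$ be the space of linear forms $\ell\circ\widehat B$ in $t$, where $\ell$ vanishes on $K$. Then $\dim L\le m-1$. For $r\ge3$ the coefficients of $y_1,\dots,y_n$ in every $\varphi_{Z,\ell}$ are polynomials in the forms from $L$; we say that $\varphi_{Z,\ell}$ is \emph{defined over} $L$. If $B$ is hermitian, then $\overline K=K$ because of $\sigma$. In this case $L$ is stable under the operation $\lambda^*(t)=\overline{\lambda(\bar t^{\,T})}$.

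We now degenerate $L$ to a coordinate subspace. The argument is the usual one for generic initial ideals \cite[Section 15.9]{Ei}; a related use of semicontinuity for symmetry algebras appears in \cite{KT}. A \emph{Young diagram} is a set of pairs $(i,j)$ of positive integers that is closed under decreasing $i$ or $j$.

\begin{lemma}\label{deg}
Let $U\subset\cU_r$ be a nonzero subspace defined over $L$. In the product of Grassmannians, the closure of the $G$-orbit of $(L,U)$ contains a pair $(L_0,U_0)$ with the following properties.

(a) Both spaces are stable under all pairs $(g,h)$ of lower triangular matrices, and $U_0\subset\cU_r$ is defined over $L_0$.

(b) $L_0$ is spanned by the $t_{ij}$ with $(i,j)$ in a Young diagram $\cY$.

(c) If $L^*=L$, then $(i,j)\in\cY$ and $i<j$ imply $(j,i)\in\cY$.
\end{lemma}

\begin{proof}
Choose real numbers $c_i,c'_j$, linearly independent over $\mathbb Q$ and very close to $2^i$ and $2^j+j/n$ respectively. Give $t_{ij}$ the \emph{height} $c_i+c_j'$ and $y_j$ the height $c'_j$. The variables $t_{ij}$ are then ordered by height first according to $2^i+2^j$, and $t_{ji}$ comes immediately before $t_{ij}$ when $i<j$. For $\gamma\in G$, let $(L_0,U_0)$ be the limit of $(\gamma L,\gamma U)$ under the diagonal matrices $(\mathrm{diag}\,\varepsilon^{c_i},\mathrm{diag}\,\varepsilon^{c'_j})$ as $\varepsilon\to0+$.

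Let $v$ be the exterior product of a basis of $U$, and let $V$ be the linear span of $Gv$. Different weights of the diagonal torus in $V$ have different heights. Let $V_0$ be the weight space of least height. The $V_0$-component of $\gamma v$ is nonzero for $\gamma$ in a nonempty Zariski open set, and then it represents $U_0$. Strictly lower triangular elements of the Lie algebra of $G$ lower the height, so they annihilate $V_0$. Thus $U_0$ is stable under lower triangular matrices. The same applies to $L$, and we take $\gamma$ in both open sets. To be defined over $L$ means to be killed by the derivatives along the annihilator of $L$, which is a closed $G$-invariant condition. This proves (a).

The space $L_0$ is spanned by the lowest variables of the forms in $\gamma L$. Together with (a), this gives (b).

The pairs $(g,\bar g)$ are Zariski dense in $G$, so we can take $\gamma$ of this form. If $L^*=L$, then $\gamma L$ is stable under $*$ as well. Let $t_{ij}$, $i<j$, be the lowest variable of $\lambda\in\gamma L$. Then $\lambda^*$ contains $t_{ji}$ and no $t_{kl}$ with $2^k+2^l<2^i+2^j$. So its lowest variable is $t_{ji}$, which proves (c).
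\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
We may assume that $\g_{r-2,r-1}\ne0$. Apply Lemma \ref{deg} to the line spanned by a nonzero $\varphi_{Z,\ell}$. By Proposition \ref{chains}(b), applied to $U_0$, the diagram $\cY$ contains $(\fl{r/2},\ce{r/2})$. Hence
\[
m-1\ge|\cY|\ge\fl{r/2}\ce{r/2}=\fl{r^2/4}.
\]
If $B$ is hermitian and $r=2s-1$, then $\cY$ contains both $(s-1,s)$ and $(s,s-1)$, so $|\cY|\ge s^2-1$.
\end{proof}

\section{Symmetries of high order: an upper bound for $m$}

Denote by $\alpha$, $\alpha'$ and $\tau$ the maximal dimensions of the spaces
\[
B(\C^n,\zeta),\qquad B(x,\C^n),\qquad B(\C^n,\zeta)+B(x,\C^n).
\]
They are attained for generic $(x,\zeta)$. The generic kernels of $B(\cdot,\zeta)$ and $B(x,\cdot)$ have dimensions $\kappa=n-\alpha$ and $\kappa'=n-\alpha'$, and $\tau$ is the generic rank of the differential of $B$. The vector $B(x,\zeta)$ lies in both of the first two spaces, so $\tau\le\alpha+\alpha'-1$. If $B$ is hermitian, then $\kappa=\kappa'$. The relevance of these kernels to the vanishing of $\g_3$ is known from \cite{Be2,Tu,AB}.

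\begin{proposition}\label{up}
Let $r\ge3$ and $\g_{2r-3}\ne0$. Then $4(m-1)\le\tau^2$ and $4(m-1)\le(2n-r)^2$. If $B$ is hermitian, then $m-1\le(n-\ce{r/2})^2$.
\end{proposition}

We first show that a symmetry of high order forces large kernels.

\begin{lemma}\label{ker}
Let $0\ne Z\in\g_{r-2,r-1}$ have coefficients $(a,b)$.

(a) If $b=0$ and $r\ge2$, then $\kappa\ge r-1$.

(b) If $b\ne0$ and $r\ge3$, then $\kappa+\kappa'\ge r-2$ and $\tau\le\alpha+\alpha'-2$.
\end{lemma}

\begin{proof}
Take generic $(x,\zeta)$ and put $e=B(x,\zeta)$.

(a) The values of $B$ span $\C^m$, so $\p_ea\ne0$. The element $[T_e,Z]$ has coefficients $(\p_ea,0)$. By (\ref{one}), $\p_ea$ takes values in $\ker B(\cdot,\zeta)$. Corollary \ref{span} gives $r-1\le\kappa$.

(b) Suppose first that $\p_e^2a\ne0$. The element $[T_e,[T_e,Z]]$ has coefficients $(\p_e^2a,\p_e^2b)$. By (\ref{two}), $\p_e^2a$ takes values in $\ker B(\cdot,\zeta)$. Proposition \ref{chains}(a), applied to all $\varphi_{Z,\ell}$, gives $\p_e^3a=0$ identically in $(x,\zeta)$. Polarizing in $\zeta$, we get $\p_e^2\p_{B(x,\beta)}a=0$ for all $\beta$. Now (\ref{one}), written for the pair $(x,\beta)$, gives $B(x,\p_e^2b(\beta,\omega))=0$. So $\p_e^2b$ takes values in $\ker B(x,\cdot)$, and Corollary \ref{span} gives $r-2\le\kappa+\kappa'$.

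Suppose now that $\p_e^2a=0$ identically in $(x,\zeta)$. The same polarization gives $B(x,\p_eb(\beta,\omega))=0$. Fix $\beta$ such that $c=b(\beta,\cdot)$ is nonzero. Then $B(x,c(u))=B(x,c(\omega))$ on $\Sigma$, so
\[
B(x,c(u))\p_u+c(\omega)\p_\zeta\in\g_{r-2,r-3}.
\]
After transposition, part (a) applies to this element with $r-1$ in place of $r$. It gives $\kappa'\ge r-2$.

Finally, fix $\omega$ with $b(\cdot,\omega)\ne0$. For generic $(x,\zeta)$ the vector
\[
v=B(a'(\omega)e,\zeta)=-B(x,b(\zeta,\omega))
\]
is nonzero and lies in $B(\C^n,\zeta)\cap B(x,\C^n)$. By Lemma \ref{nil}(b), the composition $a'(\omega)\circ B(\cdot,\zeta)$ is nilpotent, and therefore so is $B(\cdot,\zeta)\circ a'(\omega)$. The latter takes $e$ to $v$, so $v$ is not a multiple of $e$. Thus the intersection has dimension at least $2$.
\end{proof}

Large kernels in turn force $m$ to be small. The perturbation step in the next proof is due to Flanders \cite{Fl}.

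\begin{lemma}\label{fland}
If $\kappa\ge1$, then $m-1\le(\alpha-1)(\tau-\alpha+1)$.
\end{lemma}

\begin{proof}
We first claim that the values of any bilinear map $C$ on $\C^n\times\C^n$ span a space of dimension at most $\alpha(C)\alpha'(C)$. Let $C\ne0$, and take $\zeta_0$ such that $W_0=C(\C^n,\zeta_0)$ has dimension $\alpha(C)$. Let $C_1$ be $C$ taken modulo $W_0$. For generic $x$ the nonzero vector $C(x,\zeta_0)$ lies in $C(x,\C^n)\cap W_0$. So $\alpha'(C_1)\le\alpha'(C)-1$, while $\alpha(C_1)\le\alpha(C)$. The claim follows by induction.

Now define $\zeta_0$, $W_0$ and $B_1$ in this way for $C=B$. Clearly $\alpha'(B_1)\le\tau-\alpha$. Take $\xi\ne0$ with $B(\xi,\zeta_0)=0$. Then $B(\xi,\zeta)\in W_0$ for every $\zeta$. Indeed, for small $\varepsilon\ne0$ the space $B(\C^n,\zeta_0+\varepsilon\zeta)$ contains $B(\xi,\zeta)$ together with $\alpha$ vectors close to a basis of $W_0$, and its dimension is at most $\alpha$.

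By nondegeneracy, $B(\xi,\zeta)\ne0$ for generic $\zeta$. Hence $\alpha(B_1)\le\alpha-1$. The claim, applied to $B_1$, gives $m\le\alpha+(\alpha-1)(\tau-\alpha)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{up}]
We may take $0\ne Z\in\g_{r-2,r-1}$. By Lemma \ref{ker}, $\kappa\ge1$ or $\kappa'\ge1$. So Lemma \ref{fland} applies to $B$ or to its transpose. The two factors in its estimate have sum $\tau$, whence $4(m-1)\le\tau^2$. Inserting the bounds for $\tau$, we obtain
\[
\begin{array}{lll}
m-1\le(n-\kappa-1)(n-\kappa'-1),&\kappa+\kappa'\ge r-2,&\text{if }b\ne0;\\[2pt]
m-1\le(n-\kappa-1)(n-\kappa'),&\kappa\ge r-1,&\text{if }b=0.
\end{array}
\]
In both cases the factors are nonnegative and their sum is at most $2n-r$. If $\kappa=\kappa'$, each factor is at most $n-\ce{r/2}$.
\end{proof}

\section{Extremal flat systems and quadrics}

For $3\le r\le2n$, the inequalities of Propositions \ref{low} and \ref{up} can be written as follows, with $s=\ce{r/2}$:
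\begin{align}
\fl{r^2/4}\le m-1\le\fl{(2n-r)^2/4}\ &\Longleftrightarrow\ r\le R(n,m),\label{rng}\\
s^2-(2s-r)\le m-1\le(n-s)^2\ &\Longleftrightarrow\ r\le R_{CR}(n,m).\label{rngCR}
\end{align}
With Corollary \ref{span}, this shows that $\g_{2R-1}=0$ for $R=R(n,m)$, and for $R=R_{CR}(n,m)$ if $B$ is hermitian. Proposition \ref{red} now gives all the upper bounds in Theorems \ref{thA} and \ref{thB}. It remains to construct examples. For $r=2s$, $n=2s$, $m=s^2+1$ our quadrics are those of \cite{Me,GM}, and for $r=3$ they are those of \cite{Be3,AB}.

{\bf 6.1. The construction.} Write $[k]=\{1,\dots,k\}$. Let $p,q\ge1$ and $p+q\le n$. Split the variables as $x=(x',x'')\in\C^{n-q}\times\C^q$ and $\zeta=(\zeta',\zeta'')\in\C^{n-p}\times\C^p$. Consider the nondegenerate form
\[
B^1=\sum_{i=1}^px'_i\zeta''_i+\sum_{j=1}^qx''_j\zeta'_j+\sum_{l=1}^{n-p-q}x'_{p+l}\zeta'_{q+l}.
\]
Let $\cY\subset[n-q]\times[n-p]$, and suppose that
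\begin{equation}\label{room}
|\cY|\le m-1\le(n-p)(n-q).
\end{equation}
Choose linearly independent bilinear forms $B^2,\dots,B^m$ in $(x',\zeta')$ whose span contains $x'_i\zeta'_j$ for all $(i,j)\in\cY$. Then $B$ defines a nondegenerate flat system. If $p=q$ and $\cY$ is symmetric, we can take $B$ hermitian, and it defines a strongly nondegenerate quadric.

For $(i,j)\in\cY$, let $u_{ij}$ and $\omega_{ij}$ be the linear forms in $u$ and $\omega$ such that $u_{ij}-\omega_{ij}=x'_i\zeta'_j$ on $\Sigma$. Suppose that $\Delta(x,u)$ and $\wt\Delta(\zeta,\omega)$ are nonzero bihomogeneous polynomials which satisfy on $\Sigma$
\begin{equation}\label{aff}
\Delta=\wt f_0+\sum_{i=1}^p\wt f_i\,x'_i,\qquad\wt\Delta=f_0+\sum_{j=1}^qf_j\,\zeta'_j ,
\end{equation}
with polynomials $f_j(x,u)$ and $\wt f_i(\zeta,\omega)$ of the appropriate bidegrees. Put
\begin{equation}\label{field}
Z=\Delta\Big(\sum_jf_j\p_{x''_j}-f_0\p_{u^1}\Big)-\wt\Delta\Big(\sum_i\wt f_i\p_{\zeta''_i}+\wt f_0\p_{\omega^1}\Big).
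\end{equation}
Then $Z\in\g$. Indeed, the first component of (\ref{lie}) is the identity
\[
-\Delta f_0+\wt\Delta\wt f_0=\Delta(\wt\Delta-f_0)-\wt\Delta(\Delta-\wt f_0),
\]
and both sides of the other components vanish. Moreover, $B^1(\theta,\zeta)-\eta^1=\Delta\wt\Delta$ on $\Sigma$. So $Z\ne0$, and products $\Delta\wt\Delta$ that are linearly independent on $\Sigma$ give linearly independent fields.

A minor is an affine function along a matrix of rank one. Hence (\ref{aff}) holds when $\Delta$ is a minor of $(u_{ij})$ in the first $p$ rows and $\wt\Delta$ is a minor of $(\omega_{ij})$ in the first $q$ columns. Let $\Delta_s$ and $\wt\Delta_s$ be the leading minors of order $s$. Let $\Delta'_s$ be $\Delta_s$ with its last column replaced by $(x'_i)$, and let $\wt\Delta'_s$ be $\wt\Delta_s$ with its last row replaced by $(\zeta'_j)$. By column and row operations, $\Delta'_s$ and $\wt\Delta'_s$ do not change on $\Sigma$ when $u_{ij}$ and $\omega_{ij}$ are interchanged. So they also satisfy (\ref{aff}), for $s\le p$ and $s\le q$ respectively.

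{\bf 6.2. End of the proof of Theorems \ref{thA} and \ref{thB}.} We use the following data.
\[
\begin{array}{c|c|c|c|c}
r&(p,q)&\cY&\Delta\wt\Delta&Z\text{ lies in}\\ \hline
2s&(s,s)&[s]\times[s]&\rule{0pt}{13pt}\Delta_s\wt\Delta_s&\g_{r-1,r-1}\\
2s-1&(s,s)&([s]\times[s])\setminus\{(s,s)\}&\Delta'_s\wt\Delta'_s&\g_{r-1,r-1}\\
2s-1&(s,s-1)&[s]\times[s-1]&\Delta'_s\wt\Delta_{s-1}&\g_{r-1,r-2}
\end{array}
\]
Let $3\le r\le 2n$. Condition (\ref{room}) is the left side of (\ref{rng}) for the first and third lines, and of (\ref{rngCR}) for the first and second. In each case it implies $p+q\le n$, and hence $\cY\subset[n-q]\times[n-p]$.

By Lemma \ref{basic}, the field $X$ is nonzero and homogeneous of degree $r$. In the first two lines we take $B$ hermitian. Then $\sigma$ preserves the nonzero space $\g_{r-1,r-1}$ and has a nonzero fixed vector in it. This is an infinitesimal automorphism of the quadric of weight $2r-2$, homogeneous of degree $r$. The flows of these fields have the $(r-1)$-jet of the identity at $0$. Taking $r=R$ proves sharpness when $R\ge3$.

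For $R=2$ it suffices to find, for every $(n,m)$, a nondegenerate hermitian $B$ with $B^1$ nondegenerate and $\g_{1,1}\ne0$. If $m=1$, use $ux\p_x+u^2\p_u+\omega\zeta\p_\zeta+\omega^2\p_\omega$. If $2\le m\le(n-1)^2+1$, use the first line of the table with $s=1$.

In the remaining case either $m\ge2n$ or $(n,m)=(2,3)$. So we can choose $B$ with $B^1$ nondegenerate and with all the $2n-1$ forms $x_i\zeta_1$, $x_1\zeta_j$ in the span of its components. Put $c(u)=(u_{i1})_i$ and $d(u)=(u_{1j})_j$. On $\Sigma$ we have $c(u)=c(\omega)+\zeta_1x$ and $d(u)=d(\omega)+x_1\zeta$. Therefore
\[
\theta=x_1c(u),\quad\eta=B(c(u),d(u)),\quad\wt\theta=\zeta_1d(\omega),\quad\wt\eta=B(c(\omega),d(\omega))
\]
is a nonzero solution of (\ref{lie}) in $\g_{1,1}$. Both theorems are proved. \qed

\medskip
{\bf Example.} We have $R(3,3)=3$ and $R_{CR}(3,3)=2$. The system
\[
u^1_{x_ix_j}=0,\qquad u^2_x=(u^1_{x_3},0,0),\qquad u^3_x=(0,u^1_{x_3},0)
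\]
has the cubic symmetry $(x_2u^2-x_1u^3)(x_1\p_{x_3}+u^2\p_{u^1})$. So $2$-jet determination, which holds for CR manifolds of codimension $3$, fails for systems with three dependent variables.

\section{The dimension of the symmetry algebra}

We now prove Theorem \ref{thC}. By Proposition \ref{red} it is enough to estimate $\dim\g$. In this section $s=\ce{\sqrt{m-1}}$.

{\bf 7.1. The upper bound.} Fix $r\ge3$ and $\ell$, and let $U=\{\varphi_{Z,\ell}:Z\in\g_{r-2,r-1}\}$. We will show that
\begin{equation}\label{U}
\dim U\le4nm^2\,\Gamma .
\end{equation}
An element $Z$ is determined by the $\varphi_{Z,\ell}$ with $\ell$ in a basis. So (\ref{U}) and its transpose give $\dim\g_{2r-3}\le8n^7\Gamma$ for $3\le r\le2n$. Lemma \ref{basic}(c) and Corollary \ref{span} then give $\dim\g\le Cn^9\Gamma$.

Assume that $U\ne0$, and take $L_0$, $U_0$, $\cY$ from Lemma \ref{deg}. Regard $y$ as the row $n+1$, and order the monomials totally in a way compatible with the mass. Then $\dim U=\dim U_0$ is the number of leading monomials of elements of $U_0$.

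\emph{The case $2s\le n$.} The number of chains ending at $(i+1,j+1)\in\cY$ is $\sum_k\binom ik\binom jk$. Here $ij\le s^2$, so
\[
(i-l)(j-l)\le(\sqrt{ij}-l)^2\le(s-l)^2\quad\text{for }0\le l<\min(i,j).
\]
The sum is therefore at most $\sum_k\binom sk^2=\binom{2s}s$, and $\cY$ contains at most $m\binom{2s}s$ chains. By Proposition \ref{chains}(a), a leading monomial is the product of some $y_j$ and two such chains. Hence $\dim U\le nm^2\Gamma$.

\emph{The case $2s>n$.} For fixed $(x,\zeta)$ consider the linear forms
\begin{equation}\label{forms}
(\xi,y)\mapsto(\p_{x\otimes\zeta}\varphi)(t,y)-\varphi^\sharp(t;\xi,\zeta),\qquad\varphi\in U,\ t\text{ arbitrary}.
\end{equation}
Let $\rho(U)$ be the maximum over $(x,\zeta)$ of the dimension of their span. This function of $U$ is $G$-invariant and lower semicontinuous, so $\rho(U_0)\le\rho(U)$.

By (\ref{sharp}), the form (\ref{forms}) is the image of the vector $(a'(\omega)B(x,\zeta),b(\zeta,\omega))$, where $\omega=\widehat Bt$, under a linear map depending only on $\ell$. By (\ref{one}), these vectors lie in the kernel of the differential of $B$ at $(x,\zeta)$, which generically has dimension $2n-\tau$. This kernel also contains $(x,-\zeta)$. By Lemma \ref{nil}(b), for $x\ne0$ this vector is not in the span of the former ones. Hence $\rho(U)\le2n-\tau-1$.

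Let $q$ be the largest index such that $y_q$ occurs in some $\varphi\in U_0$. Let $p$ be the largest index such that $x_p$ occurs in some $\varphi^\sharp$ with $\varphi\in U_0$; put $p=0$ if there is none. We claim that $\rho(U_0)\ge p+q-1$. Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis. At $x=\zeta=\epsilon_1$ the forms (\ref{forms}) for $U_0$ are
\[
\sum_jy_j\frac{\p\varphi_j}{\p t_{11}}-\sum_i\xi_i\frac{\p\varphi_1}{\p t_{i1}} .
\]
Their span is stable under pairs of diagonal matrices with first entries $1$. So it is spanned by those of $y_1-\xi_1,y_2,\dots,y_n,\xi_2,\dots,\xi_n$ whose coefficient does not vanish for all $\varphi\in U_0$.

Suppose that $\p\varphi_j/\p t_{11}=0$ on $U_0$ for some $2\le j\le q$. By the stability of $U_0$ and continuity, $(\p_{g\epsilon_1\otimes h\epsilon_1}\varphi)(t,h\epsilon_j)=0$ for all lower triangular $g,h$, invertible or not. We can take $h\epsilon_j=\epsilon_q$ with $g\epsilon_1$ and $h\epsilon_1$ arbitrary. Then $\varphi_q$ is constant, hence zero, for all $\varphi\in U_0$, contrary to the choice of $q$. Similarly, if $\p\varphi_1/\p t_{i1}=0$ on $U_0$ for some $1\le i\le p$, then $\varphi^\sharp(t;g\epsilon_i,h\epsilon_1)=0$. Taking $g\epsilon_i=\epsilon_p$ contradicts the choice of $p$. The claim follows, and so
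\[
p+q\le2n-\tau .
\]

Let $\cY$ have $k$ rows and $k'$ columns. The generic rank of the functions $\lambda(x\zeta^T)$, $\lambda\in L$, is at most $\tau$. By semicontinuity the same holds for $L_0$. The functions $x_i\zeta_1$ and $x_1\zeta_j$, with $i\le k$ and $2\le j\le k'$, are independent, so $k+k'-1\le\tau$. Counting the two chains of Proposition \ref{chains}(c), we obtain
\[
\dim U\le\binom{p+k'}{p}\binom{q+k}{q-1}\le\binom{p+q+k+k'}{p+q-1}\le\binom{2n+1}{2n-\tau-1}.
\]
By Proposition \ref{up}, $\tau\ge2\sqrt{m-1}>2s-2$. Hence $2n-\tau-1\le2n-2s<n$, and
\[
\dim U\le\binom{2n+1}{2s+1}\le2\binom{2n}{2s}\le2(n+1)\binom ns^2 .
\]
This proves (\ref{U}).

{\bf 7.2. The lower bound.} If $s\le1$ or $s=n$, then $\Gamma\le4$ and there is nothing to prove. Otherwise put $k=s-1$, $p=q=\min(k,n-s)$ and $\cY=[k]\times[k]$. Then $2p\le n$ and $k^2\le m-1\le s^2\le(n-p)^2$. So the construction of 6.1 applies, with hermitian $B$.

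By the ballot theorem, there are at least $N=\frac1{k+1}\binom{p+k}p$ monotone lattice paths from $(0,0)$ to $(p,k)$ in the region $i\le j$. Such a path is determined by the points $(i,j)$ that it reaches by the steps $(i-1,j-1)\to(i,j-1)\to(i,j)$. These points form a chain in $[p]\times[k]$ with $i<j$.

Given two such chains, let $\Delta$ be the minor of $(u_{ij})$ whose diagonal is the first chain. Let $\wt\Delta$ be the minor of $(\omega_{ij})$ whose diagonal is the transpose of the second. On $\Sigma\cap\{x=0\}$ we have $u=\omega$, and the unique heaviest monomial of $\Delta\wt\Delta$ is the product of the two diagonals. It determines both chains, since one diagonal lies in $i<j$ and the other in $i>j$. So the fields (\ref{field}) are linearly independent, and $\dim\g\ge N^2$.

If $2s\le n$, then $N=\frac1s\binom{2s-2}{s-1}\ge\frac1{2n}\binom{2s}s$. If $2s>n$, then $N=\frac1s\binom{n-1}{s-1}=\frac1n\binom ns$. Theorem \ref{thC} is proved. \qed

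\medskip
We conclude by showing that the linear independence of the Levi forms in Theorem \ref{thB} cannot be weakened to finite type, a hypothesis under which the order $m+1$ of \cite{BER} is still valid. The example uses Hankel determinants; compare the use of rational normal curves in \cite{DZ}.

Let $n=2$ and $m=4d-2$. Let $H_2,\dots,H_m$ be a real basis of the complex span of the monomials $z_1\bar z_1^j$ and $z_1^j\bar z_1$, $1\le j\le2d-1$. The manifold
\[
\cM:\quad w^1+\bar w^1=z_1\bar z_2+z_2\bar z_1,\qquad w^k+\bar w^k=H_k(z_1,\bar z_1),\quad k=2,\dots,m,
\]
is of finite type at $0$, because the right sides are linearly independent and have no pluriharmonic terms. Its first Levi form is nondegenerate. There are linear forms $u_j,v_j$ in $w$ with $\bar u_j+v_j=z_1^j\bar z_1$ on $\cM$. Put $\Delta=\det(u_{i+j-1})_{i,j\le d}$. The matrix $(z_1^{i+j-1})$ has rank at most one, so on $\cM$
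\[
\overline\Delta=\det(z_1^{i+j-1}\bar z_1-v_{i+j-1})=f_0+f_1\bar z_1 ,
\]
where $f_0\ne0$ and $f_1$ are holomorphic polynomials vanishing to order at least $d$. The field $X=\sqrt{-1}\,\Delta(f_1\p_{z_2}-f_0\p_{w^1})$ takes the first defining function to $-\sqrt{-1}\,|\Delta|^2$ on $\cM$ and kills the others. So $X$ is a nonzero infinitesimal automorphism vanishing to order $2d=m/2+1$. In this larger class the optimal order therefore grows linearly in $m$. We do not know its exact value.

\end{document}
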